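\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\su}{\mathbf{x}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{A short proof of effective counting on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nevo, R\"uhr and Weiss proved a power saving in the Eskin--Masur
asymptotics for saddle connections, for almost every surface in any
$\SL_2(\R)$-invariant locus. We give a short proof of their theorem,
including its versions for configurations, sectors and ellipses. The count
in a triangle with a vertex at the origin is an ergodic sum for a unipotent
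matrix, and a square is a signed sum of four such triangles. These two
identities replace the analysis of circle averages. The proof treats all
domains bounded by a rectifiable curve at once, and gives a larger exponent.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the counting theorem
of Nevo, R\"uhr and Weiss \cite{NRW}. We first recall the setting, referring
to \cite{Zor} for background. A translation surface $\su$ carries a flat
metric with finitely many cone points. A \emph{saddle connection} is a
straight segment which meets the cone points exactly at its ends, and its
\emph{holonomy vector} is the displacement in $\R^2$ along it. Eskin and
Masur \cite{EM} showed that on almost every surface the number of saddle
connections of length at most $T$ is asymptotic to a constant times $T^2$.
Vorobets \cite{Vor} obtained such asymptotics in sectors, and \cite{NRW}
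supplied an error term.

Let $G=\SL_2(\R)$ act on a stratum $\cH$ of area one surfaces. A
\emph{locus} $(\cL,\mu)$ is a $G$-orbit closure in $\cH$, together with the
ergodic affine probability measure which it supports by \cite{EMi,EMM}. Let
$\cC$ be a \emph{configuration} in the sense of \cite[\S3]{EMZ} and
\cite{NRW}; the basic examples are a saddle connection and a cylinder. We
write $V^\cC(\su)$ for the holonomy vectors of the occurrences of $\cC$ on
$\su$, taken either with or without multiplicity, so that
$V^\cC(g\su)=gV^\cC(\su)$ for $g\in G$. Let
$N^\cC(T,\su,\varphi_1,\varphi_2)$ be the number of these vectors in
\[
S_{T,\varphi_1,\varphi_2}
=\{r(\cos\varphi,\sin\varphi): 0\le r\le T,\
\varphi_1\le\varphi\le\varphi_2\}.
\]
Throughout, $c=c(\cL,\cC)$ is the Siegel--Veech constant, $|\Omega|$ is the
area of $\Omega\subset\R^2$, and $\|g\|$ is the operator norm of $g$. The
following statement contains both Theorem 1.1 of \cite{NRW}, which is the
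case $g=\mathrm{Id}$, and its strengthening, Theorem 1.2 of \cite{NRW}.

\begin{theorem}[Nevo--R\"uhr--Weiss]\label{thm:main}
Each locus $(\cL,\mu)$ has an exponent $\kappa>0$ with the following
property. For every configuration $\cC$ and $\mu$-almost every $\su$,
\[
N^\cC(T,g\su,\varphi_1,\varphi_2)
=\frac c2(\varphi_2-\varphi_1)T^2
+O_{\su,\cC}\bigl((\|g\|T)^{2(1-\kappa)}\bigr)
\]
for all $T\ge1$, all $g\in G$ and all
$\varphi_1<\varphi_2\le\varphi_1+2\pi$.
\end{theorem}

The exponent is determined by the rate $\lambda\in(0,1)$ at which matrix
coefficients decay on $\cL$; see \eqref{eq:decay}. We obtain every
$\kappa<\lambda/(6+\lambda)$. The proofs in \cite{NRW} give
$\lambda/(11(1+\lambda))$ for a fixed sector and $\lambda/(17(1+\lambda))$
for the uniform statement.

The shape of a sector plays no role in our argument, and we deduce Theorem
\ref{thm:main} from the next result.

\begin{theorem}\label{thm:domains}
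Let $0<\kappa<\lambda/(6+\lambda)$. For every configuration $\cC$ there is
$Z\in L^1(\cL,\mu)$ such that, for $\mu$-almost every $\su$,
\[
\bigl|\#(V^\cC(\su)\cap\Omega)-c|\Omega|\bigr|
\le Z(\su)\,R^{2(1-\kappa)}
\]
for all $R\ge1$ and all Borel sets $\Omega\subset B(0,R)$ whose boundary
lies on a curve of length at most $R$.
\end{theorem}

\subsection{Ingredients of the proof}
We take three facts from the literature: the Siegel--Veech formula, the
bound of Eskin and Masur on the number of short saddle connections, and the
spectral gap together with the decay of matrix coefficients that it implies.
They are stated in \S\ref{sec:prelim}. All three are also used in
\cite{NRW}, where the classical passage from gap to decay is reproved. We
quote that passage from the older literature, and our simplification
concerns everything that comes after it.

The proof in \cite{NRW}, like that in \cite{EM}, compares the count with
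averages over translated circles in $\cL$. It requires a norm estimate and a
pointwise ergodic theorem for these averages, control of the time a given
circle spends in the cusp, and an interpolation between radii. Uniformity in
sectors and ellipses takes a further argument, with nets in a
five-dimensional parameter space. For strata, Magee and R\"uhr
\cite[\S3.4]{MR} removed the cusp estimates by using the square
integrability of Siegel--Veech transforms, due to Athreya, Cheung and Masur
\cite{ACM} and later extended to all loci by Bonnafoux \cite{Bon}. The rest
of their argument follows \cite{NRW}. A power saving along lacunary radii,
again for strata, is derived in \cite{ACM} from a variance bound of Athreya
and R\"uhr.

We need neither these steps nor square integrability. We estimate the error
in $L^1(\mu)$, where it is unchanged when $G$ moves the domain. For a
triangle with a vertex at the origin it therefore depends only on the area.
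Such a triangle splits exactly into unipotent translates of a fixed one, so
the error is an ergodic sum, which we bound by a second moment computation
(\S\ref{sec:triangles}). This also bounds the error for squares. Adding the
errors over a coarse grid of squares then controls all domains
simultaneously (\S\ref{sec:domains}).

Several of these ideas have precedents. Triangles at the origin serve as
test sets in \cite{ACh} and \cite{NRW}, and the fact that the horocycle flow
runs through the vectors of a strip in order of slope underlies \cite{AC}.
In \cite{ACM}, integrability is proved by cutting a disc into thin sectors
and moving each into a fixed ball. Counting in $L^1$ goes back to Veech
\cite{Vee}. Truncation and smoothing along rotations are standard, and
appear in another form in \cite{NRW}. Controlling many sets by adding the
errors of a few building blocks is familiar from the work of Schmidt
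\cite{Sch}.

\section{Preliminaries}\label{sec:prelim}

Fix $(\cL,\mu)$ and $\cC$. For a bounded Borel set $\Omega\subset\R^2$,
define two functions on $\cL$ by
\[
N(\Omega)(\su)=\#(V^\cC(\su)\cap\Omega),
\qquad D(\Omega)=N(\Omega)-c|\Omega|.
\]
The operators $\rho(g)f(\su)=f(g^{-1}\su)$ are isometries of each
$L^p(\mu)$, and the equivariance of $V^\cC$ gives
\begin{equation}\label{eq:equiv}
\rho(g)N(\Omega)=N(g\Omega),\qquad \rho(g)D(\Omega)=D(g\Omega).
\end{equation}

\subsection{The Siegel--Veech formula}

\begin{theorem}[{\cite[Thm.~0.5]{Vee}; see also \cite{EM}}]\label{thm:SV}
There is a finite constant $c=c(\cL,\cC)$ such that
$\int N(\Omega)\,d\mu=c|\Omega|$ for every bounded Borel set $\Omega$.
\end{theorem}

The constant is positive, except in the empty case where $\cC$ occurs on
almost no surface of $\cL$. The formula shows that
\begin{equation}\label{eq:lip}
\|D(\Omega)-D(\Omega')\|_1\le 2c\,|\Omega\,\triangle\,\Omega'|.
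\end{equation}
It also shows that $N$ of a null set vanishes almost everywhere. Hence a
linear relation among indicator functions which holds almost everywhere in
$\R^2$ gives the same relation among the functions $D(\cdot)$ in $L^1(\mu)$.

\subsection{Control over the cusp}
Let $\ell(\su)$ be the length of a shortest saddle connection on $\su$.

\begin{theorem}[{\cite[Thm.~5.1]{EM}}]\label{thm:short}
For each $\alpha>1$ there are $r,C>0$ such that every $\su\in\cH$ has at
most $C\ell(\su)^{-\alpha}$ saddle connections of length at most $r$.
\end{theorem}

We use this only through the following well-known consequence.

\begin{lemma}\label{lem:Lp}
If $\Omega$ is bounded and $1<p<2$, then $N(\Omega)\in L^p(\mu)$.
\end{lemma}

\begin{proof}
Choose $\alpha>1$ with $\alpha p<2$, take $r$ from Theorem \ref{thm:short},
and let $B$ be the open ball of radius $r$ about the origin. An occurrence
of $\cC$ consists of, or is bounded by, parallel saddle connections no
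longer than its holonomy vector. The number of saddle connections in one
direction is bounded in terms of $\cH$, so each of them belongs to boundedly
many occurrences. Thus $N(B)\ll\ell^{-\alpha}$.

Theorem \ref{thm:SV}, applied to all saddle connections, gives
$\mu\{\ell<\varepsilon\}\ll\varepsilon^2$. Hence $\ell^{-\alpha}\in L^p$,
and by \eqref{eq:equiv}, $N(gB)\in L^p$ for all $g\in G$. The open ellipses
$gB$ cover the plane, so finitely many of them cover $\Omega$.
\end{proof}

\subsection{Spectral gap and matrix coefficients}
Let $k_\theta$ be the rotation by $\theta$, let $K$ be the group of
rotations, and let $L^2_0$ be the space of functions of mean zero in
$L^2(\mu)$. A unitary representation has a \emph{spectral gap} if it has no
almost invariant unit vectors.

\begin{theorem}[\cite{AGY} for strata, \cite{AG} in general]
The representation $\rho$ of $G$ on $L^2_0$ has a spectral gap.
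\end{theorem}

\begin{theorem}[\cite{Moo,CHH}]\label{thm:decay}
If a unitary representation $\rho$ of $G$ has a spectral gap, then there are
$\lambda\in(0,1)$ and $C>0$ such that
\begin{equation}\label{eq:decay}
|\langle\rho(g)v,w\rangle|\le C\|g\|^{-\lambda}\|v\|\,\|w\|
\end{equation}
for all $g\in G$ and all $K$-eigenvectors $v,w$.
\end{theorem}

This form of the estimate combines two classical statements. Some tensor
power $\rho^{\otimes q}$ is tempered (\cite{Moo}; see also
\cite[\S6]{EMV}). In a tempered representation, the matrix coefficients of
unit $K$-eigenvectors are bounded by Harish-Chandra's function
$\Xi(g)\ll_\varepsilon\|g\|^{-1+\varepsilon}$ (\cite{CHH}; see also
\cite[Ch.~V, \S3]{HT}). Applied to $v^{\otimes q}$ and $w^{\otimes q}$, this
gives \eqref{eq:decay} for any $\lambda<1/q$.

From now on $\lambda\in(0,1)$ is any exponent for which \eqref{eq:decay}
holds on $L^2_0$. It does not depend on $\cC$. Implied constants may depend
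on $\cL$, $\cC$ and the exponents $\lambda,p,\kappa$, and on nothing else.

\section{Effective counting in triangles}\label{sec:triangles}

\begin{proposition}\label{prop:triangle}
Let $1<p<2$ and $\gamma=\lambda\frac{p-1}{p+1}$. Every triangle $W$ with a
vertex at the origin satisfies
\[
\|D(W)\|_1\ll|W|^{1-\gamma}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. Reduction to an ergodic sum.}
Let $W_L$ be the triangle with vertices $(0,0)$, $(0,1)$, $(L,1)$. If $W$
has area $L/2>0$, then $W=gW_L$ for some $g\in G$, and so
$\|D(W)\|_1=\|D(W_L)\|_1$ by \eqref{eq:equiv}. By \eqref{eq:lip}, replacing
$L$ with $\lfloor L\rfloor$ changes this norm by at most
$c\min(1,L)\le cL^{1-\gamma}$. It is therefore enough to treat $W_n$ for
positive integers $n$.

Let $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The
triangle $u^jW_1$ has vertices $(0,0)$, $(j,1)$, $(j+1,1)$. These triangles,
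for $0\le j<n$, tile $W_n$, and hence
\begin{equation}\label{eq:sum}
D(W_n)=\sum_{j=0}^{n-1}\rho(u^j)D(W_1).
\end{equation}

\smallskip
\noindent\textbf{Step 2. Truncation and smoothing.}
Given $0<\delta\le1$, we construct $F\in L^2_0$ with
\begin{align}
\|D(W_1)-F\|_1&\ll\delta^{p-1},\label{eq:approx}\\
|\langle\rho(g)F,F\rangle|&\ll\delta^{p-3}\|g\|^{-\lambda}
\qquad(g\in G).\label{eq:corr}
\end{align}
Put $f=N(W_1)$, and define
\[
h=\min(f,\delta^{-1}),\qquad H=h-\int h\,d\mu,\qquad
A=\frac1\delta\int_0^\delta\rho(k_\theta)\,d\theta,\qquad F=AH.
\]
Pointwise, $0\le f-h\le\delta^{p-1}f^p$ and $h^2\le\delta^{p-2}f^p$. Since
$f\in L^p$ by Lemma \ref{lem:Lp}, and $D(W_1)=f-\int f\,d\mu$, we get
\[
\|D(W_1)-H\|_1\ll\delta^{p-1},\qquad \|H\|_2^2\ll\delta^{p-2}.
\]
For $0\le\theta\le\delta$ we have $|W_1\,\triangle\,k_\theta W_1|\ll\delta$,
so \eqref{eq:equiv} and \eqref{eq:lip} give
$\|D(W_1)-AD(W_1)\|_1\ll\delta$. As $A$ has norm at most one on $L^1$, this
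proves \eqref{eq:approx}.

Now write $H=\sum_{l\in\Z}H_l$, where the $H_l\in L^2_0$ are orthogonal and
$\rho(k_\theta)H_l=e^{il\theta}H_l$. Then $F=\sum b_lH_l$ with
$b_l=\delta^{-1}\int_0^\delta e^{il\theta}\,d\theta$, and
$\sum|b_l|^2=2\pi/\delta$ by Parseval's identity. Applying \eqref{eq:decay}
term by term, and then the Cauchy--Schwarz inequality, we find
\[
|\langle\rho(g)F,F\rangle|
\ll\|g\|^{-\lambda}\Bigl(\sum_l|b_l|\,\|H_l\|_2\Bigr)^2
\ll\|g\|^{-\lambda}\delta^{-1}\|H\|_2^2,
\]
which gives \eqref{eq:corr}.

\smallskip
\noindent\textbf{Step 3. Choosing the parameter.}
Since $\|u^j\|\ge(1+|j|)/2$ and $\lambda<1$, the bound \eqref{eq:corr} yields
\[
\Bigl\|\sum_{j=0}^{n-1}\rho(u^j)F\Bigr\|_2^2
\ll\delta^{p-3}\sum_{0\le i,j<n}(1+|i-j|)^{-\lambda}
\ll\delta^{p-3}n^{2-\lambda}.
\]
Combining this with \eqref{eq:sum}, \eqref{eq:approx} and
$\|\cdot\|_1\le\|\cdot\|_2$, we obtain
\[
\|D(W_n)\|_1\ll n\delta^{p-1}+n^{1-\lambda/2}\delta^{(p-3)/2}.
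\]
For $\delta=n^{-\lambda/(p+1)}$, both terms equal $n^{1-\gamma}$.
\end{proof}

\section{Effective counting in domains, sectors and ellipses}
\label{sec:domains}

\begin{proof}[Proof of Theorem \ref{thm:domains}]
As $p\to2$, the exponent $\gamma$ of Proposition \ref{prop:triangle} tends
to $\lambda/3$, and $\gamma/(2+\gamma)$ tends to $\lambda/(6+\lambda)$. We
may therefore fix $p$ with
\begin{equation}\label{eq:kappa}
\kappa(2+\gamma)<\gamma.
\end{equation}
For each $T\in\{2,4,8,\dots\}$ let $m=\lceil T^{2\kappa}\rceil$. Divide
$[-T,T)^2$ into $4m^2$ half-open squares $Q$ of side $T/m$, and set
\[
E_T=\sum_Q|D(Q)|.
\]

\smallskip
\noindent\textbf{Step 1. The total error of the grid.}
Joining the four sides of $Q$ to the origin gives four triangles
$W^{(1)},\dots,W^{(4)}$, possibly degenerate. Each has base $T/m$ and height
at most $T$. As in the shoelace formula for area,
\[
\mathbf 1_Q=\sum_{i=1}^4\pm\mathbf 1_{W^{(i)}}
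\quad\text{almost everywhere,}
\]
with a plus sign when $Q$ and the origin lie on the same side of the line
containing the $i$-th side. Indeed, a generic $v$ belongs to $W^{(i)}$
exactly when the ray $\{tv:t\ge1\}$ crosses that side. So the sum counts the
exits of this ray from $Q$ minus its entries, which is $\mathbf 1_Q(v)$.

It follows that $D(Q)=\sum\pm D(W^{(i)})$ in $L^1(\mu)$, and Proposition
\ref{prop:triangle} gives
\[
\int E_T\,d\mu\ll m^2\Bigl(\frac{T^2}{m}\Bigr)^{1-\gamma}
\ll T^{2(1-\kappa)}\cdot T^{2(\kappa(2+\gamma)-\gamma)}.
\]
By \eqref{eq:kappa}, the last factor is summable over powers of two. Hence
\[
Y=\sum_{T=2,4,8,\dots}T^{-2(1-\kappa)}E_T
\]
is integrable, and in particular finite almost everywhere.

\smallskip
\noindent\textbf{Step 2. Approximation by squares.}
Let $R$ and $\Omega$ be as in the theorem, and let $T$ be the power of two
with $R<T\le2R$. Let $\Omega^-$ be the union of the squares $Q$ contained in
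$\Omega$, and $\Omega^+$ the union of those which meet $\Omega$. Every
square in $\Omega^+\smallsetminus\Omega^-$ meets $\partial\Omega$. This
boundary is covered by $m$ arcs of length at most $T/m$, and each arc meets
at most four squares. Thus
\[
|\Omega^+\smallsetminus\Omega^-|\le4m(T/m)^2\le4T^{2(1-\kappa)}.
\]
At every point of $\cL$ we have $N(\Omega^-)\le N(\Omega)\le N(\Omega^+)$
and $|D(\Omega^\pm)|\le E_T$. Therefore
\[
|D(\Omega)|\le E_T+c\,|\Omega^+\smallsetminus\Omega^-|
\le(Y+4c)\,T^{2(1-\kappa)}.
\]
Since $T\le2R$, the theorem holds with $Z=4(Y+4c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Omega=g^{-1}S_{T,\varphi_1,\varphi_2}$. Then
\[
N^\cC(T,g\su,\varphi_1,\varphi_2)=\#(V^\cC(\su)\cap\Omega),
\qquad |\Omega|=\tfrac12(\varphi_2-\varphi_1)T^2.
\]
Since $\|g^{-1}\|=\|g\|$, the set $\Omega$ lies within distance $\|g\|T$ of
the origin, and its boundary lies on a curve of length at most
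$(2+2\pi)\|g\|T$. Apply Theorem \ref{thm:domains} with $R=9\|g\|T$.
\end{proof}

\end{document}
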